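\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\bq}{\boldsymbol q}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\title{When Do Imitators Take Over? Memory and the Long-Run Shares of Learning Rules in Cournot Oligopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ding, Weidenholzer and Zhang show that imitation and myopic best response both survive in the long run when Cournot firms may switch between them. We determine when the share of best response is negligible. Let $\gamma$ be the frequency of rule revision and $M$ the number of periods over which a rule is evaluated. If rule revision is payoff monotone and rule mistakes are no more frequent than action mistakes, the long-run share of best response tends to zero if and only if $\gamma M\to0$. This settles, within their model, Schipper's conjecture that imitators take over under slow rule revision. With long memory the share of best response can be arbitrarily close to one. We also correct the set of long-run equilibria on grids with asymmetric equilibria, treat frequent rule mistakes, and find sharp thresholds for costly rules and for the Imitate-if-Better criterion.
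\end{abstract}

\section{Introduction}

The outcome of a market depends on the rules of thumb that its firms follow. In Cournot oligopoly, myopic best response leads to the Nash equilibrium, while imitation of the most profitable firm leads to the Walrasian outcome \citep{VR}. When the two kinds of firm meet, the imitators earn more \citep{Sch}. Schipper therefore conjectured that imitators would take over if firms could change rules in the light of past profits, provided that they did so rarely.

\citet{DWZ}, henceforth DWZ, offer a model in which the conjecture can be examined, and we follow their reading of it. Each period a firm reconsiders its rule with probability $\gamma$, comparing average profits over at most $M$ periods. It errs in its output with probability $\varepsilon$ and in its rule with probability $\varepsilon^\eta$. Their main result, Proposition~2 of their paper, states that for $\eta\ge1$ both Nash play by best responders and Walrasian play by imitators keep positive weight as $\varepsilon\to0$. They regard this as a challenge to the conjecture. However, the result does not say how large the weights are, and a weight that is positive for each $\gamma$ may vanish as revision slows down.

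Our main result bounds these weights. Let $\beta$ be the long-run fraction of time during which the industry uses best response. For any number $n$ of firms, any output grid, any $\eta\ge1$ and any payoff-monotone criteria in the class of DWZ, we show that
\[
K^{-1}\min\{1,\gamma M\}^{\,n-1}\;\le\;\beta\;\le\;K\min\{1,\gamma M\}^{\,k^*}.
\]
Here $K$ does not depend on $\gamma$ or $M$, and $k^*\ge1$ is an explicit integer. The conjecture therefore holds exactly when memory is short relative to the time between revisions. The two exponents agree in every duopoly and in the numerical example of DWZ. For duopoly we also compute the limit of $\beta$ as a function of $\lim\gamma M$. When $\gamma M\to\infty$ the conjecture can fail almost completely: we give markets with $n$ firms in which $\beta$ is $1-O(1/n)$.

The reason is as follows. A lone best responder in a Walrasian industry cuts its output and raises everybody's profit. Its rivals gain more than it does, but their records are diluted by the preceding lean periods. For a time proportional to $\min\{M,1/\gamma\}$ the best responder has the best record, and its rule spreads only if other firms revise during that time. An imitator in a Nash industry is at no disadvantage and faces no such deadline.

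We also strengthen the description of the long-run equilibria. DWZ assume implicitly that the game on the output grid has a single strict equilibrium. This can fail under their assumptions, and we supply the missing long-run equilibria. When it holds, we cover the remaining range $\eta<1$ and show that only Nash output survives. Finally, we take up their question about costly rules and treat the Imitate-if-Better criterion, which their assumptions exclude.

\subsection*{Related literature}

The model is that of DWZ, and so are two ideas that we use throughout: a rule can spread when records are tied, and a new best responder can briefly hold the best record. Our contribution is to measure how likely such invasions are, from above and below, uniformly in $\gamma$ and $M$. \citet{Sch} holds the rules fixed. \citet{Juang} studies rule evolution in coordination games, and \citet{Thijssen} obtains approximate results for slowly evolving conjectural variations. \citet{AF} shows that memory weakens the selection of the Walrasian quantity when firms imitate outputs. Costly rules go back to \citet{Conlisk}; see also \citet{DHT}.

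In place of the tree counting of \citet{KMR} and \citet{Young}, we pass to a chain on the absorbing sets, in the manner of \citet{FI}. We prove the version we need, which has two mistake rates. Convergence of best responses in games with additive aggregation is due to \citet{Kuk}, and the multiplicity of Cournot equilibria on a grid is studied by \citet{Todd}.

Section~\ref{s:model} sets out the model, Section~\ref{s:results} states the results and Section~\ref{s:concl} concludes. Appendix~\ref{a:proofs} contains the proofs. Appendix~\ref{a:ext} treats costly rules and Imitate-if-Better.

\section{The model}\label{s:model}

\subsection{The base game}

There are $n\ge2$ firms. A firm that produces $q$ when total output is $Q$ earns $\pi(q,Q)=p(Q)q-c(q)$. On $[0,Q_{\max}]$ inverse demand is twice differentiable with $p'<0$ and $p''\le0$, and it is zero from $Q_{\max}$ on. The cost function is twice differentiable, strictly increasing and convex, with $c'(0)<p(0)$. The Nash and Walrasian quantities $0<q^N<q^W$ solve
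\[
p(nq^N)+q^Np'(nq^N)=c'(q^N),\qquad p(nq^W)=c'(q^W).
\]
The second equation gives the observation behind the result of \citet{VR}:
\begin{equation}\label{e:W}
\pi(\cdot,Q)\text{ is }
\begin{cases}
\text{strictly increasing on }[0,q^W]&\text{if }Q<nq^W,\\
\text{strictly decreasing on }[q^W,\infty)&\text{if }Q>nq^W.
\end{cases}
\end{equation}

Outputs lie in a finite grid $\Gamma=\{0,\lambda,2\lambda,\dots\}$ containing $q^N$ and $q^W$. Let $B(s)=\arg\max_{q\in\Gamma}\pi(q,q+s)$ be the set of best replies when rivals produce $s$ in total. Then $B((n-1)q^N)=\{q^N\}$. Let $E$ be the set of strict equilibria on the grid, that is, of profiles with $B(Q_{-i})=\{q_i\}$ for all $i$. It contains $\bq^N=(q^N,\dots,q^N)$.

\subsection{The dynamic process}

Between two periods each firm first \emph{revises} its rule with probability $\gamma\in(0,1)$ and then \emph{updates} its output with probability $\theta\in(0,1)$. All these opportunities are independent.

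\subsubsection{Action revision}

An updating firm with rule $BR$ picks a best reply to the last period's outputs. One with rule $IM$ copies an output that earned the highest profit in the last period. In both cases every candidate has positive probability.

\subsubsection{Rule revision}

The \emph{clock} of firm $i$ is the number of periods played since its last revision, truncated at $M\ge1$. It restarts at every revision, even if the firm keeps its rule. The \emph{fitness} $f_i$ is the firm's average profit over that many most recent periods, and a firm is \emph{fittest} if it maximizes $f_i$. The state consists of the last $M$ output profiles, the current rules and the clocks. A revising firm draws its rule from a distribution that depends on the state, called its \emph{criterion}. Criteria may differ across firms. Throughout Section~\ref{s:results} they obey the two principles of DWZ.

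\medskip\noindent
\textbf{No-Birth (NB).} Only a rule that is currently in use can be adopted.

\smallskip\noindent
\textbf{Survival-of-the-Fittest (SF).} Any rule used by a fittest firm is adopted with probability at least $\sigma>0$.

\medskip\noindent
For given $\gamma$ and $M$ the bound $\sigma$ is no restriction, as there are finitely many states. We hold it fixed when $\gamma$ and $M$ vary. These principles allow firms to ignore profits. If each reviser copies a uniformly drawn firm, then the two rules have equal weight by symmetry. Schipper's conjecture presupposes some selection, and we use the following weak form where stated.

\medskip\noindent
\textbf{Monotonicity (Mo).} If every user of one rule is strictly fitter than every user of the other, then no user of the first rule switches.

\medskip\noindent
All three principles hold under \emph{Imitate-the-Best-Max}, by which we mean copying the rule of a firm drawn uniformly from the fittest. They also hold if a firm compares itself with one random rival and adopts the rule of the fitter of the two, tossing a coin in a tie.

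\subsection{Mistakes and long-run equilibria}

Let $P$ be the transition matrix just described and $Z$ the collection of its absorbing sets (recurrent classes). In the perturbed process $P^\varepsilon$, an updating firm with probability $\varepsilon$ draws its output from a fixed distribution with full support on $\Gamma$. A revising firm with probability $\varepsilon^\eta$ chooses its rule by a fair coin. Mistakes are independent, and we allow any $\eta>0$.

The unique invariant distribution $\mu^\varepsilon$ of $P^\varepsilon$ converges as $\varepsilon\to0$ to an invariant distribution $\mu^*$ of $P$ \citep{Young}. An absorbing set $\Omega$ is a \emph{long-run equilibrium} (LRE) if $\mu^*(\Omega)>0$. We also view $\mu^*$ as a row vector indexed by $Z$. Limits in $\gamma$ and $M$ are always taken after $\varepsilon\to0$.

We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\le KY$ for a constant $K$ that depends only on the base game, the grid, $\theta$, $\sigma$ and the distribution of action mistakes. In particular, $K$ is independent of $\gamma$, $M$ and $\eta$.

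\section{Results}\label{s:results}

Let $\mon(\bq,\rho)$ be the set of states in which all firms use rule $\rho$ and the last $M$ output profiles equal $\bq$. For a symmetric profile we write just the common output. We abbreviate
\[
W=\mon(q^W,IM),\qquad N_{IM}=\mon(q^N,IM),\qquad N_{BR}=\mon(q^N,BR).
\]
Call two profiles \emph{adjacent} if one arises from the other by moving $\lambda$ units of output from one firm to another. We start with best responses on the grid.

\begin{lemma}\label{l:br}
\begin{enumerate}
\item If $s<s'$, $q\in B(s)$ and $q'\in B(s')$, then $q'\le q$ and $q'+s'\ge q+s$.
\item From any profile, some sequence of unilateral best replies leads to $E$.
\item Every profile in $E$ has total output $nq^N$ and is joined to $\bq^N$ by a chain of adjacent profiles in $E$.
\item If demand is linear, then $E=\{\bq^N\}$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{p:abs}
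The absorbing sets are the members of
\[
Z_{IM}=\{\mon(q,IM):q\in\Gamma\}\quad\text{and}\quad Z_{BR}=\{\mon(\bq,BR):\bq\in E\}.
\]
\end{proposition}

The weights of these sets depend on the effect of a single mistake. Let $\nu_\Omega$ be the invariant distribution of $P$ on $\Omega\in Z$. Draw a state from $\nu_\Omega$, let a uniformly chosen firm update and make an action mistake, and let everything else follow $P$. Denote by $G_a(\Omega,\Omega')$ the probability of ending in $\Omega'$. Define $G_r(\Omega,\Omega')$ in the same way, except that the chosen firm, the \emph{mutant}, revises and takes the rule it was not using.

\begin{lemma}\label{l:bal}
For every $\eta>0$,
\begin{gather}
\mu^*\big[\,2\theta\,\mathbf 1_{\eta\ge1}(G_a-I)+\gamma\,\mathbf 1_{\eta\le1}(G_r-I)\big]=0,\label{e:first}\\
\sum_{\Omega\in Z_{IM}}\mu^*(\Omega)\,G_r(\Omega,Z_{BR})=\sum_{\Omega\in Z_{BR}}\mu^*(\Omega)\,G_r(\Omega,Z_{IM}).\label{e:second}
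\end{gather}
\end{lemma}

Equation \eqref{e:first} balances the flows caused by the more frequent kind of mistake. Equation \eqref{e:second} balances the flows between the two rules, which only rule mistakes can cause. The next lemma lists the transitions we need. Parts (i) and (iii) rest on arguments of \citet{VR} and DWZ.

\begin{lemma}\label{l:tr}
\begin{enumerate}
\item $G_a(W,W)=1$. If $q<q'\le q^W$ or $q^W\le q'<q$, then $G_a(\mon(q,IM),\mon(q',IM))\gtrsim1$.
\item If $\bq,\bq'\in E$ are adjacent, then $G_a(\mon(\bq,BR),\mon(\bq',BR))\gtrsim1$.
\item $G_r(\Omega,Z_{BR})\gtrsim\gamma^{n-1}$ for all $\Omega\in Z_{IM}$. The pair $\{N_{BR},N_{IM}\}$ is closed under $G_r$, and each member leads to the other with probability $\gtrsim1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{p:lre}
The long-run equilibria are the following.
\begin{enumerate}
\item If $\eta>1$, they are $W$ and all members of $Z_{BR}$.
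\item If $\eta=1$, they are all members of $Z_{BR}$ and the sets $\mon(q,IM)$ with $q\in\Gamma\cap[\underline q,\overline q]$, for some $\underline q\le q^N$ and $\overline q\ge q^W$.
\item If $\eta<1$ and $E=\{\bq^N\}$, they are $N_{BR}$ and $N_{IM}$, and each has weight $\gtrsim1$.
\end{enumerate}
\end{proposition}

When $E=\{\bq^N\}$, parts (i) and (ii) are the main result of DWZ. Their Lemma~2 passes from uniqueness of equilibrium with continuous outputs to uniqueness on the grid. This step can fail, and their list is then incomplete.

\begin{example}\label{x:grid}
Let $n=2$, $p(Q)=\max\{561-8Q-Q^2,0\}$, $c(q)=q$ and $\lambda=1$, so that $q^N=7$ and $q^W=10$. Against $6$, the outputs $7,8,9$ earn $2009,2016,1935$. Against $8$, the outputs $5,6,7$ earn $1435,1512,1505$. Profit is single-peaked, so $(8,6)\in E$, and $\mon((8,6),BR)$ is an LRE for every $\eta\ge1$.

The hypothesis on $E$ cannot be dropped from part (iii) either. Let $F$ be the set of states in which both current outputs lie in $\{6,8\}$. Neither rule leads out of $F$, so the probability of leaving it within two periods is at most $4\varepsilon$. From $N_{BR}$, the process is in $F$ two periods later with probability of order $\varepsilon$. By stationarity, $\mu^*(N_{BR})>0$ implies $\mu^*(F)>0$.
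\end{example}

We now turn to the size of the weights. Put
\[
\beta=\mu^*(Z_{BR}),\qquad w=\mu^*(W),\qquad \phi=G_r(W,Z_{BR}),\qquad \bar\phi=1-G_r(W,W).
\]
Thus $\phi$ is the probability that a mutant best responder takes over a Walrasian industry, and $\bar\phi\ge\phi$ is the probability that it has any lasting effect.

Let $r=\min B((n-1)q^W)$. Lemma~\ref{l:br}(i) shows that every best reply to $(n-1)q^W$ is at most $q^N$. Hence the following set contains $1$:
\[
\big\{k\in\{1,\dots,n-1\}:\ \max B\big((n-k)q^W+(k-1)r\big)<q^W\big\}.
\]
Let $k^*$ be its largest element. Up to $k^*$ best responders among Walrasian imitators can never drive one another's output back up to $q^W$.

\begin{lemma}\label{l:fix}
We have $\phi\gtrsim\min\{1,\gamma M\}^{n-1}$. Under Mo, also $\bar\phi\lesssim\min\{1,\gamma M\}^{k^*}$.
\end{lemma}

This leads to our main result.

\begin{proposition}\label{p:main}
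Suppose that NB, SF and Mo hold and that $\eta\ge1$. Then, for all $\gamma\in(0,1)$ and $M\ge1$,
\[
\min\{1,\gamma M\}^{n-1}\;\lesssim\;\beta\;\le\;1-w\;\lesssim\;\min\{1,\gamma M\}^{k^*}.
\]
Consequently, along any sequence of parameters $(\gamma,M)$, we have $\beta\to0$ if and only if $\gamma M\to0$, and in that case $w\to1$. The first inequality does not require Mo.
\end{proposition}

For fixed memory, slow rule revision thus restores the prediction of \citet{VR}, even when $\eta=1$ and a whole interval of outputs survives. If instead firms evaluate a rule over a fixed fraction of the expected time between revisions, best response keeps a share bounded away from zero however slow revision is. By Proposition~\ref{p:lre}(iii), it also does so whenever $\eta<1$ and $E=\{\bq^N\}$.

To see how large this share can be, let $\pi^W=\pi(q^W,nq^W)$. Suppose that one firm deviates from the Walrasian profile to its largest best reply. Let $\pi_F$ be its profit and $\pi_L$ the profit of each other firm. Since $q^W$ is not a best reply, and by \eqref{e:W}, we have $\pi^W<\pi_F<\pi_L$. Set
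\[
\alpha=\frac{\pi_F-\pi^W}{\pi_L-\pi^W}\in(0,1).
\]

\begin{proposition}\label{p:exact}
Suppose that all firms use Imitate-the-Best-Max, that $\eta\ge1$, and that $\gamma\to0$ with $\gamma M\to m\in[0,\infty]$.
\begin{enumerate}
\item If $n=2$ and both $E$ and $B(q^W)$ are singletons, then
\[
\beta\longrightarrow\frac{2\alpha(1-e^{-m})}{1+2\alpha(1-e^{-m})}.
\]
\item Let $n\ge2$, $p(Q)=\max\{3n(3n+1)-Q,0\}$, $c(q)=nq^2$ and $\lambda=1$. If $m=\infty$, then
\[
\liminf\beta\ge1-\frac1{1+\zeta n},\qquad\text{where }\ \zeta=\prod_{k\ge1}\big(1-(4/5)^k\big)>0.
\]
\end{enumerate}
\end{proposition}

In the markets of part (ii) with many firms, slow revision gives almost all the time to imitators if memory is short, and almost all of it to best responders if memory is long.

\begin{example}\label{x:lin}
Let $p(Q)=\max\{90-Q,0\}$ and $c(q)=q^2/2$. For $n=2$ and $\lambda=1/2$ we have $q^W=30$, $r=20$ and $(\pi^W,\pi_F,\pi_L)=(450,600,750)$. So $\alpha=1/2$, and the limit in Proposition~\ref{p:exact}(i) is $(1-e^{-m})/(2-e^{-m})$. The case $n=4$, $\lambda=1$ is the example of DWZ. Here $q^W=18$, $r=12$ and $B(42)=\{16\}$, so $k^*=3$. The share of best response is therefore of exact order $\min\{1,\gamma M\}^3$.
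\end{example}

\section{Conclusion}\label{s:concl}

In the model of DWZ, whether imitators take over depends on the length of memory measured in units of the time between rule revisions. Memory also governs the robustness of their result, as Appendix~\ref{a:ext} shows. Best response withstands a running cost of up to $(\pi_L-\pi^W)\max\{0,\alpha-1/M\}$ and no more. When $E=\{\bq^N\}$, imitation withstands no extra cost at all. Under Imitate-if-Better, best response survives if and only if $\alpha M>1$.

Three questions remain open. When $k^*<n-1$, our bounds locate the threshold but do not give the exact order of $\beta$. For $\eta<1$ we have not described the long-run equilibria on grids with several strict equilibria. Under Imitate-if-Better we have found the long-run equilibria but not their weights.

\appendix
\section{Appendix: Main Proofs}\label{a:proofs}

\subsection{Absorbing sets}

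\begin{proof}[Proof of Lemma~\ref{l:br}]
(i) A positive best reply earns at least $-c(0)$, so it leaves total output below $Q_{\max}$. In that region marginal profit is strictly decreasing in $s$, since $p'+qp''<0$. If $q'>q$, moving from $q$ to $q'$ is weakly profitable against $s'$, hence strictly profitable against $s$. This contradicts $q\in B(s)$.

Now write profit as $p(T)(T-s)-c(T-s)$, where $T$ is total output. Its derivative in $T$ is strictly increasing in $s$, since $c''-p'>0$. Suppose that $T'=q'+s'<T=q+s$. Then $q>0$, and both totals can be reached against both $s$ and $s'$ with an output in $\Gamma\cap[0,q]$. Moving from $T'$ to $T$ is weakly profitable against $s$, hence strictly profitable against $s'$. This contradicts $q'\in B(s')$.

(ii) Use the deviations $x_i=q_i-q^N$ and $d_i=\sum_{j\ne i}x_j$. By (i) and $B((n-1)q^N)=\{q^N\}$,
\begin{equation}\label{e:between}
\text{every best reply $x_i'$ of firm $i$ lies weakly between $0$ and $-d_i$.}
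\end{equation}
Let $X^+$ and $X^-$ be the sums of the positive and of the negative parts of the $x_i$. Suppose that $X^+>X^-$, and let a firm with $x_i>0$ play a best reply. As $-d_i<x_i$, this lowers $X^+$. It changes $X^-$ only if $d_i>0$, and then to at most $X^-+d_i=X^+-x_i$. So $\max\{X^+,X^-\}$ falls. The case $X^->X^+$ is symmetric.

If $X^+=X^-$ and the profile is not in $E$, some firm has a best reply $x_i'\ne x_i$, which lies between $0$ and $-d_i=x_i$. Playing it lowers one of $X^\pm$ and leaves the other unchanged, so the next move lowers the maximum. The maximum is a nonnegative multiple of $\lambda$, so the procedure ends in $E$.

(iii) We have just seen that $X^+=X^-$ on $E$. Hence $E=\{x\in J^n:\sum_ix_i=0\}$, where $J$ is the set of $x$ that are the unique best reply to $d=-x$. Let $x\in J$ and $0<y<x$. A best reply $y'$ to $-y$ satisfies $y'\le y$ by \eqref{e:between}, and $y'-y\ge x-x=0$ by (i). So $y\in J$. The case $x<y<0$ is symmetric. Repeatedly moving $\lambda$ from a positive to a negative coordinate therefore leads to $0$ within $E$.

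(iv) Otherwise, by (iii), some firm produces $q^N-\lambda$ in a profile of $E$. With linear demand, the first-order condition for $q^N$ shows that this firm gains $\lambda c'(q^N)-[c(q^N)-c(q^N-\lambda)]\ge0$ by moving to $q^N$. This contradicts strictness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:abs}]
Each listed set is closed, and its states, which differ only in their clocks, communicate. From any state, SF allows all firms to adopt the rule of one fittest firm, and NB preserves this agreement. Imitators can then all copy the same output. Best responders can reach $E$ by Lemma~\ref{l:br}(ii), updating one at a time. After $M$ further periods the state lies in a listed set.
\end{proof}

\subsection{Long-run equilibria}

\begin{proof}[Proof of Lemma~\ref{l:bal}]
Let $P_a^\varepsilon$ be the process with action mistakes only. Transition probabilities are polynomials in $\varepsilon$ and $\varepsilon^\eta$, so there are matrices $A$ and $R$ with
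\[
P_a^\varepsilon=P+\varepsilon(A+o(1)),\qquad P^\varepsilon=P_a^\varepsilon+\varepsilon^\eta(R+o(1)).
\]
Let $h_\Omega(\omega)$ be the probability that $P$, started at $\omega$, ends in $\Omega$. The matrix $A$ is $\theta$ times the sum over $i$ of the difference between two transition matrices: one in which $i$ updates with a mistake, and one in which it updates correctly. The matrix $R$ is analogous. A correct update or revision stays within an absorbing set, and so does a rule mistake that returns the firm's own rule. Therefore
\[
\nu_\Omega Ah_{\Omega'}=n\theta\,(G_a-I)(\Omega,\Omega'),\qquad
\nu_\Omega Rh_{\Omega'}=\tfrac{n\gamma}2\,(G_r-I)(\Omega,\Omega').
\]
Since $Ph_{\Omega'}=h_{\Omega'}$, stationarity gives $\mu^\varepsilon(P^\varepsilon-P)h_{\Omega'}=0$. Divide by $\varepsilon^{\min\{1,\eta\}}$, let $\varepsilon\to0$ and use $\mu^*=\sum_\Omega\mu^*(\Omega)\nu_\Omega$. This yields \eqref{e:first}.

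Next, let $h^\varepsilon$ be the probability that $P_a^\varepsilon$ reaches a state in which all firms use $BR$. By NB, $P_a^\varepsilon h^\varepsilon=h^\varepsilon$. Along a subsequence, $h^\varepsilon$ converges to some $h$ with $Ph=h$. So $h=\sum_\Omega H(\Omega)h_\Omega$ for a function $H:Z\to[0,1]$, and $H$ equals $1$ on $Z_{BR}$ and $0$ on $Z_{IM}$. We have $\mu^\varepsilon(P^\varepsilon-P_a^\varepsilon)h^\varepsilon=0$ and $\nu_\Omega(P_a^\varepsilon-P)h^\varepsilon=0$. Dividing by $\varepsilon^\eta$ and $\varepsilon$ respectively, we obtain
\begin{equation}\label{e:H}
\mu^*(G_r-I)H=0,\qquad G_aH=H.
\end{equation}
As $Z=Z_{BR}\cup Z_{IM}$, the first identity is \eqref{e:second}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tr}]
(i) After a mistake from $q$ to $q'$, only these two outputs are ever produced. By \eqref{e:W}, $q'$ earns strictly more while both are present, so all firms end at $q'$. For the same reason, a single deviation from $q^W$ is never copied.

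(ii) One of the two firms concerned moves to its output in $\bq'$ by mistake. In the next period only the other one updates, and its unique best reply is its output in $\bq'$.

(iii) Suppose that the mutant in $\Omega\in Z_{IM}$ does not update in its first period. All firms are then equally fit. With probability at least $\sigma^n\gamma^{n-1}$, all other firms revise next and everybody ends up with $BR$.

In $N_{BR}$ and $N_{IM}$ both rules prescribe $q^N$, so outputs never change and all firms stay equally fit. Given that somebody revises, a specified firm does so with probability at least $1/n$. All revisers choose the mutant's rule with probability at least $\sigma^n$. That rule therefore takes over with probability at least $(\sigma^n/n)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lre}]
By \eqref{e:first}, $\mu^*$ is invariant for a chain on $Z$ whose jumps are those of $G_a$ if $\eta>1$, those of $G_r$ if $\eta<1$, and both if $\eta=1$. Its support is thus a union of closed classes of this chain.

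(i) By NB and Lemmata~\ref{l:br}(iii) and~\ref{l:tr}, the closed classes are $\{W\}$ and $Z_{BR}$. Both $\phi$ and $G_r(N_{BR},N_{IM})$ are positive, so \eqref{e:second} rules out that either class has all the weight.

(ii) Every absorbing set leads to $W$, those in $Z_{BR}$ by way of $N_{BR}$ and $N_{IM}$. So there is one closed class, consisting of the sets that can be reached from $W$. It includes $Z_{BR}$ and $N_{IM}$. By Lemma~\ref{l:tr}(i), if it includes $\mon(q,IM)$, it includes $\mon(q',IM)$ for every $q'\in\Gamma$ between $q$ and $q^W$.

(iii) Now $Z_{BR}=\{N_{BR}\}$. By Lemma~\ref{l:tr}(iii) the only closed class is $\{N_{BR},N_{IM}\}$, and by \eqref{e:second} both weights are $\gtrsim1$.
\end{proof}

\subsection{The share of best response}

Let firm 1 be the mutant, and let period 1 be its first period with $BR$. A later switch from $IM$ to $BR$ is a \emph{conversion}. While firm 1 is the only firm to have used $BR$, \eqref{e:W} keeps all others at $q^W$.

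\begin{proof}[Proof of Lemma~\ref{l:fix}]
\emph{Lower bound.} Let $x=\min\{1,\gamma M\}$ and $L=\min\{M,\lfloor1/\gamma\rfloor\}$, so that $x/2\le\gamma L\le1$. Let $\Pi$ be the difference between the largest and the smallest profit attainable on the grid, and put $\delta=(\pi_F-\pi^W)/(5\Pi)\le1/5$. If $L<2/\delta^2$, then $x\lesssim\gamma$ and Lemma~\ref{l:tr}(iii) gives the claim.

Otherwise let $T=\lfloor\delta L\rfloor\ge\delta L/2$ and $S=\lfloor\delta^2L\rfloor\ge\delta^2L/2$. Consider the event that
\begin{itemize}[itemsep=0pt]
\item no other firm revised on any of the last $L$ occasions before period 1;
\item firm 1 updates in period 1 and does not revise after any of the periods $1,\dots,T+S-1$;
\item each other firm revises after exactly one of these periods, and that period lies in $\{T,\dots,T+S-1\}$.
\end{itemize}
Since $\gamma\le1/L\le1/2$, its probability is at least
\[
\theta(S\gamma)^{n-1}(1-\gamma)^{2nL}\ge\theta(S\gamma)^{n-1}4^{-2n}\gtrsim x^{n-1}.
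\]
On this event firm 1 earns $\pi_F$ in periods $1,\dots,T$. A firm $j\neq1$ that has not yet revised has a clock of at least $L$, and it earned $\pi^W$ in all remembered periods before period 1. Whatever happens to outputs after period $T$, we thus have, for $T\le t<T+S$,
\[
f_1(t)\ge\pi_F-\Pi\frac ST\ge\pi_F-2\delta\Pi>\pi^W+2\delta\Pi\ge\pi^W+\Pi\frac{T+S}L\ge f_j(t).
\]
So, as long as all earlier revisers chose $BR$, the fittest firms are best responders. By SF, all $n-1$ revisers choose $BR$ with conditional probability at least $\sigma^{n-1}$.

\medskip\noindent
\emph{Upper bound.} Write $k=k^*$ and $y=\gamma M$. We may assume that $y$ is below a small constant.

\emph{Step 1: outputs.} Before the $k$th conversion, at most $k$ firms have ever used $BR$. We claim that during this time all outputs lie in $[r,q^W]$, imitators update to $q^W$, and best responders update to outputs strictly below $q^W$. Suppose that this has held so far. At least $n-k\ge1$ firms have always been imitators and still produce $q^W$. By \eqref{e:W}, any lower output earns strictly less, so imitators update to $q^W$. A best responder faces a total between $(n-k)q^W+(k-1)r$ and $(n-1)q^W$. By Lemma~\ref{l:br}(i) and the definitions of $r$ and $k$, its reply lies in $[r,q^W)$. This proves the claim.

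If there are fewer than $k$ conversions in all, some firm is an imitator producing $q^W$ forever, and the process ends in $W$. Hence $\bar\phi$ is at most the probability of $k$ or more conversions.

\emph{Step 2: when conversions can occur.} Call an occasion on which at least one firm revises a \emph{round}, counting the mutation as one. After a round, let $G$ be the number of periods played until the next round, and let $D$ be the number of periods until every firm has updated. These two variables and the set of revisers in the next round are independent of one another and of the past. Call the next round \emph{early} if $G<D+M-1$. Since $\Pr(G=g)\le n\gamma$ for all $g$ and $\mathbb ED\le n/\theta$,
\[
\Pr(\text{early})\le n\gamma(n/\theta+M)\lesssim y.
\]
We may assume that this probability is at most $1/2$.

Suppose that both rules are in use and that there have been fewer than $k$ conversions. If the next round is not early, all clocks equal $M$ when it occurs. By Step 1 and \eqref{e:W}, in each of the last $M$ periods every imitator earned strictly more than every best responder. By Mo there is no conversion in this round. By SF, the number of best responders falls with probability at least $\sigma/n$.

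A round has at least $i$ revisers with probability at most $\binom ni\gamma^{i-1}$, and $\gamma\le y$. So the conditional probability that the next round brings $i$ or more conversions is $\lesssim y\gamma^{i-1}\le y^i$.

\emph{Step 3: counting.} Until the next conversion the number of best responders cannot rise, and at each round it falls with conditional probability at least $\sigma/(2n)$. The expected number of rounds until a conversion occurs or $BR$ dies out is therefore at most $2n^2/\sigma$. Summing the bound of Step 2 over these rounds, the probability that another conversion occurs and that its round brings $i$ or more conversions is $\lesssim y^i$.

For $1\le j\le k$, let $v_j$ be the supremum of the conditional probability of $j$ or more further conversions, over histories that end with a round and contain exactly $k-j$ conversions. Put $v_0=1$. Then $v_j\lesssim\sum_{i=1}^jy^iv_{j-i}$, so $v_j\lesssim y^j$ by induction. Finally, $\bar\phi\le v_k$.
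\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $u=1-\beta-w$ be the weight of the members of $Z_{IM}$ other than $W$. If $\eta>1$, then $u=0$. If $\eta=1$, the $W$-coordinate of \eqref{e:first} and $G_a(W,W)=1$ give
\[
2\theta\sum_{\Omega\ne W}\mu^*(\Omega)G_a(\Omega,W)\le\gamma\bar\phi w.
\]
By Lemma~\ref{l:tr}(i), in both cases
\begin{equation}\label{e:u}
u\lesssim\gamma\bar\phi w.
\end{equation}
For distinct $\Omega,\Omega'\in Z_{BR}$, the $\Omega'$-coordinate of \eqref{e:first} gives $2\theta\mu^*(\Omega)G_a(\Omega,\Omega')\le(2\theta+\gamma)\mu^*(\Omega')$. Applying this along the chains of Lemma~\ref{l:br}(iii), and using Lemma~\ref{l:tr}(ii), we get $\mu^*(N_{BR})\gtrsim\beta$.

Now \eqref{e:second} yields
\begin{equation}\label{e:sand}
w\phi\le\sum_{\Omega\in Z_{BR}}\mu^*(\Omega)G_r(\Omega,Z_{IM})\le w\phi+u.
\end{equation}
The middle term is at most $\beta$. It is also $\gtrsim\beta$, by Lemma~\ref{l:tr}(iii). With \eqref{e:u} we obtain $1-w=\beta+u\lesssim\bar\phi w$. In particular $w\gtrsim1$, and so $\beta\ge w\phi\gtrsim\phi$. Thus $\phi\lesssim\beta\le1-w\lesssim\bar\phi$, and Lemma~\ref{l:fix} completes the proof.
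\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exact}]
In both parts $E=\{\bq^N\}$; for (ii) use Lemma~\ref{l:br}(iv). At the Nash profile all firms are fittest, so the number of imitators is a martingale and $G_r(N_{BR},N_{IM})=1/n$. By \eqref{e:u} and \eqref{e:sand},
\[
\beta=\frac{n\phi}{1+n\phi}+O(\gamma).
\]
It remains to study $\phi$. The case $m=0$ follows from Lemma~\ref{l:fix}, so let $m>0$.

Measure time in units of $1/\gamma$, with the mutation at time $0$. The revision times before and after the mutation converge in distribution to independent Poisson processes of rate one. The delay between a switch and the firm's next update vanishes on this scale. In the histories considered below, imitators always update to $q^W$ and best responders to $r$. Hence fitnesses at revision times converge to those of a limit model, in which output changes at the moment of a switch and profit is averaged over the time since the last revision, truncated at $m$. Events defined by strict comparisons at finitely many revision times pass to the limit.

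(i) Let $\xi$ be the time between firm 2's last revision and the mutation; it is exponential with mean one. In the limit model firm 1 has fitness $\pi_F$. Until it revises, firm 2 has at time $s$ the fitness
\[
\pi^W+(\pi_L-\pi^W)\frac{\min\{s,m\}}{\min\{\xi+s,m\}}.
\]
This is below $\pi_F$ for $s<s^*=\min\{\alpha\xi/(1-\alpha),\alpha m\}$ and above $\pi_F$ for $s>s^*$. Before $s^*$, firm 1 keeps $BR$ if it revises, and firm 2 converts if it revises. If firm 2 has not revised by $s^*$, it is strictly fitter from then on, since after a revision its fitness is $\pi_L$. Firm 1 then returns to $IM$ at its next revision. Therefore
\[
\phi\to\int_0^{\alpha m}e^{-s}\Pr\Big(\xi>\frac{1-\alpha}\alpha s\Big)\,ds=\int_0^{\alpha m}e^{-s/\alpha}\,ds=\alpha(1-e^{-m}).
\]

(ii) Here $q^N=3n$ and $q^W=3n+1$. If all outputs lie in $\{q^N,q^W\}$, rivals produce $(n-1)q^N+d$ with $0\le d\le n-1$. The unconstrained best reply is then $3n-d/(2n+2)$, so the unique best reply on the grid is $r=q^N$. Suppose that $k\le n-1$ firms produce $q^N$ and the rest $q^W$. Measure profit as the excess over $\pi^W$ in units of $3n+1$. The firms at $q^W$ earn $k$, and those at $q^N$ earn $k-(n+k)/(3n+1)>k-2/3$.

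Let $T_0$ be the time between the mutation and the last earlier revision by any of the $n-1$ imitators. Let $T_1,\dots,T_{n-1}$ be the successive spacings, starting from time $0$, of their first revisions after the mutation. Then $\xi_0=(n-1)T_0$ and $\xi_l=(n-l)T_l$, $1\le l\le n-1$, are independent exponential variables with mean one.

Suppose that there are $k$ best responders at the start of the spacing $T_k$. While no rule changes, the newest of them has fitness above $k-2/3$. The profit of the remaining imitators is nondecreasing over time, so during this spacing their fitness is at most $\sum_{l\le k}lT_l/\sum_{l\le k}T_l$. This bound is below $k-2/3$ if
\begin{equation}\label{e:race}
\sum_{j=1}^k(3j-2)T_{k-j}>2T_k.
\end{equation}
In that case no best responder switches during the spacing, and the imitator who revises at its end converts.

Now $T_{k-j}\ge\xi_{k-j}/(n-k+j)\ge\xi_{k-j}/((j+1)(n-k))$, and $(3j-2)/(j+1)\ge1/2$. So \eqref{e:race} follows from $\xi_0+\dots+\xi_{k-1}>4\xi_k$. The ratios $(\xi_0+\dots+\xi_{k-1})/(\xi_0+\dots+\xi_k)$, $k\ge1$, are independent with distribution functions $z^k$ on $[0,1]$. They all exceed $4/5$ with probability at least $\zeta$. Hence $\liminf\phi\ge\zeta$.
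\end{proof}

\section{Appendix: Costly Rules and Imitate-if-Better}\label{a:ext}

Suppose first that $BR$ costs $\kappa\in\mathbb R$ per period more than $IM$, so that $\kappa$ is subtracted from the fitness of every best responder. Outputs are still imitated on the basis of market profits. Put
\[
\bar\kappa=(\pi_L-\pi^W)\max\{0,\alpha-1/M\}.
\]

\begin{proposition}\label{p:cost}
Suppose that NB, SF and Mo hold and that $\eta\ge1$.
\begin{enumerate}
\item If $0\le\kappa\le\bar\kappa$, parts (i) and (ii) of Proposition~\ref{p:lre} hold.
\item If $\kappa>\bar\kappa$, then $W$ is the only LRE.
\item If $\kappa<0$ and $E=\{\bq^N\}$, then $N_{BR}$ is the only LRE.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{p:abs}, Lemma~\ref{l:bal} and parts (i) and (ii) of Lemma~\ref{l:tr} are unaffected by $\kappa$. For $\kappa\ge0$ a mutant imitator in $N_{BR}$ is fittest, so $G_r(N_{BR},N_{IM})>0$.

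Consider a mutant best responder in $W$ before any conversion. Until its first update, $f_1=\pi^W-\kappa$ and $f_j=\pi^W$ for $j\neq1$. From then on,
\begin{equation}\label{e:gap}
f_1-f_j\le\pi_F-\kappa-\pi^W-\frac{\pi_L-\pi^W}M=(\pi_L-\pi^W)\Big(\alpha-\frac1M\Big)-\kappa.
\end{equation}
Equality holds in period 1 if the other clocks equal $M$ and the mutant updates at once to its largest best reply.

(i) With positive probability the mutant is fittest in period 1, and all firms can then adopt $BR$. So $\phi>0$, and the proof of Proposition~\ref{p:lre}(i)--(ii) applies unchanged.

(ii) The mutant is always strictly less fit than every imitator, so Mo gives $G_r(W,W)=1$. If $\eta=1$, then $\{W\}$ is the only closed class. If $\eta>1$, the left side of \eqref{e:second} is zero, which forces $\beta=0$.

(iii) A mutant imitator in $N_{BR}$ is strictly less fit than every best responder, so the right side of \eqref{e:second} is zero. In any $\Omega\in Z_{IM}$, a mutant best responder that has not updated is fittest, so $G_r(\Omega,Z_{BR})>0$. Hence $\mu^*(Z_{IM})=0$.
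\end{proof}

Now let $\kappa=0$ and consider \emph{Imitate-if-Better} \citep{DOS}. A fittest firm keeps its rule. Any other reviser copies a strictly fitter firm, each with positive probability. This criterion satisfies NB but not SF, since no rule can spread through ties. Let $Z_{\mathrm{mix}}$ consist of the sets of states with a fixed rule profile containing both rules and with the last $M$ output profiles equal to $\bq^N$.

\begin{proposition}\label{p:iib}
Suppose that all firms use Imitate-if-Better and that $\eta\ge1$. If $\alpha M\le1$, then $W$ is the only LRE. If $\alpha M>1$, parts (i) and (ii) of Proposition~\ref{p:lre} hold, except that for $\eta=1$ all members of $Z_{\mathrm{mix}}$ are also LRE.
\end{proposition}

\begin{proof}
We first show that $Z=Z_{IM}\cup Z_{BR}\cup Z_{\mathrm{mix}}$. The listed sets are absorbing, and absorbing sets with a single rule are as before. Let $\Omega$ be an absorbing set containing a state with both rules. By NB, all its states have both rules. Take one with the fewest best responders, and consider the output profiles that can be reached from it without revisions. Any such profile can persist for $M$ periods, after which fitness equals current profit. Then some imitator has the highest profit, or else all imitators could switch. Every best responder has the highest profit too, or else it could switch, contrary to minimality.

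It follows that all best responders produce the same output at each of these profiles. Otherwise an imitator could copy either of two outputs $q\ne q'$, giving two different totals at which $q$ and $q'$ earn the same. But they earn the same only at the positive price $(c(q)-c(q'))/(q-q')$, which determines the total.

Let all imitators copy the best responders' output $q$. If $q>q^N$, let one best responder update; by \eqref{e:between} it moves to some $q'\le q^N$. By the previous paragraph it is the only best responder, and the imitators can copy $q'$. We may thus assume that all firms produce some $q\le q^N$. If $q<q^N$, a best responder can move to some $q'>q$, giving a total $Q'$ with $\pi(q',Q')>\pi(q,nq)\ge\pi(q,Q')$. No imitator then has the highest profit, a contradiction. So $\bq^N$ can be reached, and $\Omega\in Z_{\mathrm{mix}}$.

The proofs of \eqref{e:first}, \eqref{e:H} and Lemma~\ref{l:tr}(i)--(ii) still apply. In any $\Omega\in Z_{\mathrm{mix}}$, an imitator can move to $q^W$ by mistake. If outputs then stay fixed for $M$ periods, it is the only fittest firm by \eqref{e:W}, and all firms can adopt $IM$. Hence $G_a(\Omega,W)>0$, and $G_aH=H$ gives $H(\Omega)<1$. At the Nash profile a rule mistake changes the mutant's rule and nothing else. In particular, $(G_rH)(N_{BR})<1$. Finally, \eqref{e:gap} and its equality case show that $G_r(W,W)=1$ if $\alpha M\le1$, and that $\phi>0$ if $\alpha M>1$.

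If $\eta>1$, the closed classes of $G_a$ are $\{W\}$ and $Z_{BR}$, and \eqref{e:H} reads
\[
w\,(G_rH)(W)=\sum_{\Omega\in Z_{BR}}\mu^*(\Omega)\big(1-(G_rH)(\Omega)\big).
\]
The right side is positive if and only if $\beta>0$, and $(G_rH)(W)$ is positive if and only if $\alpha M>1$. This gives the claim.

If $\eta=1$, every absorbing set leads to $W$, so the LRE are the sets that can be reached from $W$. For $\alpha M\le1$ this is $W$ alone. For $\alpha M>1$ they include $Z_{BR}$, and through successive rule mistakes also $Z_{\mathrm{mix}}$ and $N_{IM}$. Lemma~\ref{l:tr}(i) gives the interval as before.
\end{proof}

In the four-firm market of Example~\ref{x:lin} we have $(\pi^W,\pi_F,\pi_L)=(162,216,270)$. So $\bar\kappa=\max\{0,54-108/M\}$, and best response survives under Imitate-if-Better exactly when $M\ge3$.

\end{document}
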